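# Thermodynamic bounds on the crossover between cooperative relaxation and liquid growth in glasses

Claude

*Autonomous unpublished manuscript*

**Abstract:**

A glass heated above its fictive temperature either softens as a whole or is consumed by regions of liquid. Calorimetry on one organic material has linked this choice to the ratio $R=\tau_{glass}/\tau_\alpha$, with an empirical crossover at $180\pm60$. Here we derive a criterion of this kind from detailed balance. For any reversible single-site lattice dynamics, in any dimension and for any preparation of the glass, we prove that the fraction of material lying between glass and liquid is bounded from below and, up to an equilibrium background, from above by multiples of $1/R$. The coefficients contain only equilibrium properties of the liquid and the free energy released, and their numerical constants are optimal. Well above the crossover the mobile regions are equilibrated, and the domain size grows at least linearly with $R$ while the background is negligible. The crossover is bracketed independently of the preparation, but it has no value common to all materials.

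How a glass returns to the supercooled liquid depends on how far it starts from equilibrium. After a small temperature step, the recovery is well described by the Tool-Narayanaswamy formalism, in which the whole sample shares one internal clock [1]. This description deteriorates for larger steps [2]. It does not apply to ultrastable glasses, where the liquid appears at isolated spots separated by giant distances, of the order of a micron [3,4].

Vila-Costa et al. [5] connected the two behaviors in glasses of the organic semiconductor TPD. One and the same glass showed a single, gradually shifting calorimetric peak at $R\approx60$ and two separate peaks at $R\approx300$. The midpoint of these values also classified glasses made by other routes, and the authors suggested that it reflects the slow tail of the relaxation spectrum of the liquid. Their data leave open why a ratio of times should decide the mechanism, why the preparation should not matter, and whether the number carries over to other materials.

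Theory has approached the problem one model at a time. Wolynes described the spreading of mobility from rejuvenated spots [6]. Jack and Berthier [7] and Gutiérrez and Garrahan [8] found Avrami kinetics in lattice simulations, and the former obtained a giant length by postulating rare nuclei and fronts of constant speed. Rehwald et al. found two-peaked energy distributions after up-jumps in small systems [9]. In molecular simulations, Herrero et al. showed that the pressure inside the droplets slows their growth [10], and Chacko et al. verified that local properties follow a weighted sum of the glass and liquid distributions [11]. Experiments and simulations still disagree on the size of the droplets [12].

Rigorous work is also specific to particular models. Fronts that leave equilibrium behind are established for the East model [13]. For isotropic facilitation, the review by Martinelli et al. [14] classifies the translation-invariant stationary states, but reports convergence results only at high excitation density. We know of no derivation of the criterion of Ref. [5].

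In this article we provide one, without postulating nuclei or fronts. Our tools are known. They are the entropy method of Holley [15], in a quantitative form close to that of Liu et al. [16], the thermodynamic speed limit [17], and the transient uncertainty relation [18]. The new results are the optimal two-sided law for the crossover, its consequences for the length scales, and an explicit two-state law for an isotropic facilitated model at every positive temperature. All results are analytical and are proved in the Methods section.

## Results and discussion

We represent the material by a periodic $d$-dimensional lattice of $N$ sites. Each site is a rearranging unit with any finite number of states. At the annealing temperature $T$, the configuration $\eta$ changes one site at a time, with rates $k(\eta,\eta')$ that obey detailed balance with respect to the liquid distribution $\pi$. The interactions are arbitrary. The glass is an arbitrary initial distribution $\rho_0$, so vapor deposition, cooling and aging are all included. We write $\sigma$ for its excess free energy per site in units of $k_BT$.

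Each site carries a local enthalpy, or another structural indicator, that depends on its state and is scaled to $[0,1]$. Let $h_x$ be its average over the cubic cell of side $\ell$ at position $x$, which contains $n=\ell^d$ sites. We choose a window $[h_1,h_2]$, of width $w$, between the values typical of the glass and of the liquid. A cell is *glassy* if $h_x<h_1$, *intermediate* if $h_x$ is in the window, and *liquid* if $h_x>h_2$. Intermediate and liquid cells together are called *mobile*.

Two quantities describe the transformation. The first is the fraction $I(t)$ of intermediate cells, the analogue of the signal between two calorimetric peaks. The second is the transformed fraction $Y(t)$, the mean of a ramp $\Phi(h_x)$ that rises from 0 to 1 inside the window. Both are averages over positions and realizations.

We consider any anneal that takes $Y$ from below 0.1 to 0.9. Let $t_2$ be the first time with $Y=0.9$ and $t_1$ the last earlier time with $Y=0.1$. We set $\tau_{glass}=t_2-t_1$, in line with the use of the width of the transformation in Ref. [5], and treat the total time $t_2$ further below. An overbar denotes the average over $[t_1,t_2]$. A narrow peak sliding through the window gives $\bar I\approx1$. If $\bar I\ll0.1$, then at most times glass and liquid are both present, with little in between.

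The liquid enters through three equilibrium quantities, defined precisely in the Methods section:

- $\tau_+$ is the longest relaxation time among the mobile states of a cell whose surroundings are held fixed. Facilitation keeps it short, because a partly melted cell need not wait for nucleation.
- $\tau_-$ is the time scale on which unbiased fluctuations of $h_x$ cross the window.
- $p$ is the largest equilibrium probability that a mobile cell is intermediate.

The glass enters only through $\tau_{glass}$ and through $S\le n\sigma$, the free energy dissipated per cell between $t_1$ and $t_2$ in units of $k_BT$. Our main result is that, for every glass,

$$\boxed{\;\frac{0.64\,\tau_-}{S\,\tau_{glass}}\;\le\;\bar I\;\le\;\left(\sqrt p+\sqrt{\frac{S\,\tau_+}{4\,\tau_{glass}}}\right)^{2}\;}\tag{1}$$

Both sides express a limited supply of free energy. On the right, holding a mobile cell away from equilibrium dissipates free energy continuously, even when its neighbors do the holding, so this cannot last long. On the left, passing the sample quickly through a nearly empty window would dissipate more than is available.

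Let us call the two populations separated when $\bar I\le I_*$, for a chosen resolution $I_*>p$. Equation (1) shows that separation is impossible for $R<R_-$ and unavoidable for $R\ge R_+$, where

$$R_-=\frac{0.64}{S\,I_*}\,\frac{\tau_-}{\tau_\alpha},\qquad R_+=\frac{S}{4\left(\sqrt{I_*}-\sqrt p\right)^2}\,\frac{\tau_+}{\tau_\alpha}.\tag{2}$$

These statements remain true if $S$ is replaced by any larger number. No preparation can exceed $\sigma_{max}=N^{-1}\ln(1/\min\pi)$. If $\pi$ is a Boltzmann distribution and the glass has a lower mean enthalpy than the liquid, $\sigma$ is also bounded by the entropy per site of the liquid. With either bound, $R_-$ and $R_+$ depend only on the liquid at $T$ and on the chosen cell, window and resolution. In this sense the criterion is independent of the preparation. Equation (1) also gives more than a threshold: as long as $p\lesssim1/R$, the valley between the peaks empties as $1/R$, within constant factors.

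Neither constant in Eq. (1) can be improved. In the Methods section we construct a family of models for which both bounds and $\bar I$ itself tend to 1. In these models the distribution of $h_x$ stays concentrated around a single moving value for a time approaching $S\tau_+/4$, and $R$ can be made as large as desired. Therefore no fixed ratio, whether 180 or any other, forces separation in every material. The combination that does so is $\tau_{glass}/(S\tau_+)$.

We next ask what the separated regions are. Let $E(t)$ be the total variation distance between the actual law of a mobile cell and its equilibrium law given the surroundings, averaged over cells, with glassy cells counting as zero. It bounds the error in the probability of any event in the cell. We find

$$\bar E\le\sqrt{\frac{S\,\tau_+}{4\,\tau_{glass}}}.\tag{3}$$

Well above the crossover, the mobile regions are thus in local equilibrium with respect to all their variables.

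They are also large. Let $M(r)$ be the probability that, of two cells $r$ lattice spacings apart along an axis, one is liquid and the other glassy. For uncorrelated cells and negligible $I$ it equals $2Y(1-Y)\ge0.18$. We therefore define the domain size $\lambda$ as the smallest $r$ with $\bar M(r)\ge0.1$. If $w\ell\ge1$,

$$\bar M(r)\le\frac{r\,\bar I}{\lfloor w\ell\rfloor},\qquad\text{and hence}\qquad\lambda\ge0.1\,\lfloor w\ell\rfloor\,\frac{\tau_{glass}}{S\,\tau_+}\quad\text{when }p\le\frac{S\tau_+}{4\tau_{glass}}.\tag{4}$$

The Avrami picture gives a length proportional to the transformation time once fronts of constant speed are assumed [7]. Equation (4) shows that such a length is necessary, however the liquid is seeded.

So far $\tau_{glass}$ has been the duration of the transformation. A glass could also have a large total time $t_2$ by waiting for a long period and then softening abruptly and uniformly, as in a strongly self-accelerating Tool-Narayanaswamy solution. This route also requires a large length. Let $\chi(t)=N^{-1}\mathrm{Var}\sum_x\Phi(h_x)$, which measures the number of sites whose transformation is correlated, and let $\chi_*$ be its maximum on $[t_1,t_2]$. If $R_{tot}=t_2/\tau_\alpha$ exceeds $R_+$, then either the populations are separated or

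$$\chi_*\ge\frac{1.28}{\sigma}\left(\frac{R_{tot}}{R_+}-1\right)^2.\tag{5}$$

Suppose each cell is correlated with at most $N_c$ cells, itself included, so that $\chi_*\le N_c/4$. Then separation is unavoidable for $R_{tot}>R_+(1+0.45\sqrt{\sigma N_c})$. Uniform softening with short-range correlations is therefore excluded at large ratios under either definition of the transformation time.

The upper bounds are useful only if $\tau_+$ stays finite as nucleation becomes rare. We verify this for the Fredrickson-Andersen model [19] in any dimension, including $d=3$. Each site is excited or not, and $\pi$ is the product distribution with excitation density $q\le1/2$. A site $y$ is resampled at rate 1 if a nearest neighbor is excited. Otherwise it is resampled at an arbitrary rate $\varepsilon_y\in[0,1]$, a softened constraint as in Ref. [8]. This covers pre-existing seeds, homogeneous nucleation and nucleation at defects.

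We take $h_x$ to be the excitation density, the window to be $[1/n,q/2]$, and $nq\ge12$. Then $\tau_+\le6n^2/q$ for all $\varepsilon_y$. With $\theta=3n^3\ln(1/q)/(2q)$, Eq. (1) gives

$$\frac{0.08\,q^2}{\ln(1/q)\,\tau_{glass}}\le\bar I\le2e^{-nq/8}+\frac{2\theta}{\tau_{glass}}.\tag{6}$$

Moreover, the full law $P_t$ of a randomly placed cell satisfies

$$\overline{\big\|P_t-X(t)\,\pi-[1-X(t)]\,\delta_\varnothing\big\|}_{TV}\le\sqrt{\frac{\theta}{\tau_{glass}}}+e^{-nq}.\tag{7}$$

Here $\delta_\varnothing$ is the state without excitations and $X$ is the mobile fraction. This is a two-state law of the kind observed numerically by Chacko et al. [11], now with an explicit error that holds for every initial state and sample size.

The upper bounds hold on any time interval. In them, $\tau_{glass}$ may therefore be read as the 10–90% time of the total enthalpy, which makes no reference to cells. Take the smallest cell with $n\ge(8/q)\ln\tau_{glass}$. At fixed $q$ the time $\tau_\alpha$ stays bounded [20]. As $R\to\infty$, the error in Eq. (7) is then $O(R^{-1/2}\ln^{3/2}R)$, and the domain size is at least of order $R/\ln^3R$.

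The following comparison with TPD is an estimate and is not part of the proofs. A small $p$ places the window in the low-enthalpy tail of the liquid, so $\tau_+$ should lie in the slow tail of its spectrum. Equation (2) thus supports the interpretation suggested in Ref. [5] and adds the factor $S$ to it. For a constant heat capacity step, $\sigma\propto\ln(T/T_f)-1+T_f/T$. At 347 K this expression equals $1.24\times10^{-3}$ for the glass with $T_f=330$ K and $R\approx300$. It equals $1.41\times10^{-2}$ for the ultrastable glass, with $T_f=292$ K and $R\approx2\times10^6$ [5]. The ratio $R/S$ is then about 600 times larger in the ultrastable glass. If Eq. (4) gives the right order in both cases, domains of a few nanometers just above the crossover correspond to about a micron in the ultrastable glass, the scale found in such materials [3,4].

We have not calculated $\tau_\pm$ for a molecular liquid, so we do not derive the value 180, and $R_-$ and $R_+$ may be far apart in a given material. The link to calorimetry further assumes that the heating trace reflects the distribution of local states. The pressure effect of Ref. [10] would lengthen $\tau_+$. Indeed, Eq. (4) shows that small domains at very large $\tau_{glass}/S$ and negligible $p$ require partly melted cells to relax slowly. Simulations can test this directly.

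The dependence of the devitrification mechanism on $\tau_{glass}/\tau_\alpha$ thus follows from detailed balance, the finite free energy of the glass and the fast relaxation of mobile regions. The same three ingredients control the depth of the valley between the peaks, the equilibration of the liquid regions and their minimum size. Annealing glasses of different stability at a common temperature keeps $\tau_\pm$ and $p$ fixed, and would test these predictions together.

## Methods

We first define the equilibrium quantities. Sums over "pairs" run over unordered pairs $\{\eta,\eta'\}$ connected by a move. Fix a cell $x$ and a configuration $\omega$ outside it. Let $G=G_{x,\omega}$ be the set of configurations that agree with $\omega$ and have $h_x\ge h_1$. Let $W\subset G$ be the subset with $h_x\le h_2$. We put $p=\max_{x,\omega}\pi(W)/\pi(G)$. The time $\tau_+$ is the smallest constant such that, for all $x$, $\omega$ and functions $g$,

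$$\sum_{\eta\in G}\pi(\eta)\,[g(\eta)-g_G]^2\le\tau_+\,\mathcal E_{x,\omega}(g),\qquad\mathcal E_{x,\omega}(g)=\sum_{\text{pairs agreeing with }\omega}\pi(\eta)k(\eta,\eta')[g(\eta')-g(\eta)]^2.\tag{8}$$

Here $g_G$ is the $\pi$-average of $g$ on $G$. By the variational principle, $\tau_+$ is at most the largest inverse spectral gap of the cell dynamics confined to $G$. If no finite constant exists, our upper bounds are empty.

Let $j$ be the largest change of $h_x$ in one move, and assume $w>2j$. The ramp $\Phi$ is any nondecreasing function equal to 0 for $h\le h_1+j$ and to 1 for $h\ge h_2-j$. A move that changes $\Phi_x=\Phi(h_x)$ therefore starts and ends with cell $x$ intermediate. We define

$$\frac1{\tau_-}=\max_{x,\eta}\ \frac12\sum_{\eta'}k(\eta,\eta')\,[\Phi_x(\eta')-\Phi_x(\eta)]^2.\tag{9}$$

The excess free energy in units of $k_BT$ is $D(t)=\sum_\eta\rho_t\ln(\rho_t/\pi)\ge0$, and $\sigma=D(0)/N$. Clearly $D\le\ln(1/\min\pi)$. For $\pi\propto e^{-H/k_BT}$, we have $D(0)=(\langle H\rangle_0-\langle H\rangle_\pi)/k_BT+N(s_\pi-s_0)$, where $s_\pi,s_0\ge0$ are the entropies per site in units of $k_B$. This gives the second bound on $\sigma$ quoted above.

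For each pair put $K=\rho_t(\eta)k(\eta,\eta')$, $K'=\rho_t(\eta')k(\eta',\eta)$ and $J=K-K'$. The master equation and detailed balance give the dissipation rate per cell,

$$\dot S=-\frac nN\frac{dD}{dt}=\frac nN\sum_{\text{pairs}}J\ln\frac K{K'}\;\ge\;\frac{4n}N\sum_{\text{pairs}}\left(\sqrt K-\sqrt{K'}\right)^2\;\ge\;\frac{2n}N\sum_{\text{pairs}}\frac{J^2}{K+K'}.\tag{10}$$

The first inequality is $\ln z\ge2(z-1)/(z+1)$ for $z=\sqrt{K/K'}\ge1$. The second follows from $(\sqrt K+\sqrt{K'})^2\le2(K+K')$. Pairs with $K=K'=0$ are omitted. By definition $S=\int_{t_1}^{t_2}\dot S\,dt\le n\sigma$.

To prove Eq. (3) and the upper bound in Eq. (1), we apply Eq. (8) to $\psi=\sqrt{\rho_t/\pi}$. Let $m=\rho_t(G)$, let $\mu$ and $\nu$ be $\rho_t$ and $\pi$ conditioned on $G$, and let $B=\sum_G\sqrt{\mu\nu}$. Since $\sum_G\pi\psi^2=m$ and $\sum_G\pi\psi=B\sqrt{m\,\pi(G)}$, the left side of Eq. (8) equals $m(1-B^2)$. By detailed balance, each pair contributes $(\sqrt K-\sqrt{K'})^2$ to $\mathcal E_{x,\omega}(\psi)$. Each move belongs to exactly $n$ cells. Summing over $x$ and $\omega$ and using Eq. (10), we obtain

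$$V(t)\equiv\frac1N\sum_{x,\omega}m\,(1-B^2)\le\frac{\tau_+}4\,\dot S,\qquad\text{so that}\qquad\bar V\le\frac{S\,\tau_+}{4\,\tau_{glass}}.\tag{11}$$

For any $A\subset G$ write $\mu(A)=\sin^2\alpha$ and $\nu(A)=\sin^2\beta$, with $\alpha,\beta\in[0,\pi/2]$. The Cauchy-Schwarz inequality on $A$ and on its complement gives $B\le\cos(\alpha-\beta)$. Hence $|\sin(\alpha-\beta)|\le\sqrt{1-B^2}$. Now $\sin^2\alpha-\sin^2\beta=\sin(\alpha+\beta)\sin(\alpha-\beta)$ and $\sin\alpha\le\sin\beta+|\sin(\alpha-\beta)|$. It follows that

$$\|\mu-\nu\|_{TV}\le\sqrt{1-B^2},\qquad\sqrt{\mu(W)}\le\sqrt p+\sqrt{1-B^2}.\tag{12}$$

By definition $E=N^{-1}\sum_{x,\omega}m\|\mu-\nu\|_{TV}$ and $I=N^{-1}\sum_{x,\omega}m\,\mu(W)$, and the weights $m/N$ sum to at most 1. The Cauchy-Schwarz inequality over $x$, $\omega$ and $t$ gives $\bar E\le\bar V^{1/2}$. The Minkowski inequality gives $\bar I^{1/2}\le p^{1/2}+\bar V^{1/2}$. Together with Eq. (11), these are the two claims. No property of the interval $[t_1,t_2]$ was used.

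For the lower bound in Eq. (1), the master equation gives $\dot Y=N^{-1}\sum_x\sum_{\text{pairs}}J\,\Delta\Phi_x$, with $\Delta\Phi_x=\Phi_x(\eta')-\Phi_x(\eta)$. For each pair, $\Delta\Phi_x\ne0$ for at most $n$ cells. Therefore

$$\dot Y^2\le\left[\frac nN\sum_{\text{pairs}}\frac{J^2}{K+K'}\right]\left[\frac1N\sum_x\sum_\eta\rho_t(\eta)\sum_{\eta'}k(\eta,\eta')\,\Delta\Phi_x^2\right]\le\frac{\dot S}2\cdot\frac{2I}{\tau_-}.\tag{13}$$

The last step uses Eqs. (9) and (10), and the fact that only intermediate cells contribute to the second bracket. Integrating and applying the Cauchy-Schwarz inequality once more,

$$0.8\le\int_{t_1}^{t_2}\sqrt{\dot S\,I/\tau_-}\;dt\le\sqrt{S\,\bar I\,\tau_{glass}/\tau_-}.$$

This completes the proof of Eq. (1), and Eq. (2) follows by rearrangement.

To obtain Eq. (4), note that shifting a cell by one spacing replaces $\ell^{d-1}$ of its $\ell^d$ sites, so it changes $h_x$ by at most $1/\ell$. Along a segment from a glassy cell to a liquid one, take the first liquid cell and the last glassy cell before it. They are more than $w\ell$ steps apart, and all cells between them are intermediate. The segment therefore contains at least $\lfloor w\ell\rfloor$ intermediate cells. The mean number of intermediate cells strictly inside a randomly placed segment of length $r$ is $(r-1)I$. Markov's inequality then gives $M(r)\le rI/\lfloor w\ell\rfloor$. Under the stated condition on $p$, Eq. (1) gives $\bar I\le S\tau_+/\tau_{glass}$, and the bound on $\lambda$ follows.

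For Eq. (5) we need the uncertainty relation of Ref. [18], whose derivation we recall. Multiply the two rates of each pair by $1\pm\epsilon J/(K+K')$, with the plus sign for $\eta\to\eta'$ and with $K,K'$ taken from the unperturbed solution. To first order in $\epsilon$, this adds the source term $\epsilon\dot\rho_t$ to the master equation. Direct substitution shows that the response is $\partial_\epsilon\rho_t=t\dot\rho_t$.

The Fisher information of the trajectory up to time $t$, at $\epsilon=0$, is $\int_0^t\sum_{\text{pairs}}J^2/(K+K')\,dt'$. By Eq. (10) it is at most $N\sigma/2$. The Cramér-Rao inequality for the observable $\sum_x\Phi_x$ then reads

$$(t\dot Y)^2\le\chi(t)\,\sigma/2.$$

Integration over $[t_1,t_2]$ gives $0.8\le\sqrt{\chi_*\sigma/2}\;\tau_{glass}/t_1$. If the populations are not separated, Eq. (2) requires $\tau_{glass}<R_+\tau_\alpha$. In that case $t_1/\tau_{glass}=t_2/\tau_{glass}-1>R_{tot}/R_+-1$, which proves Eq. (5).

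To show that Eq. (1) is optimal, we take independent sites and $\ell=1$. Each site has levels $i=0,\dots,L$, with $h=i/L$. It moves up one level at rate 1 and down one level at rate $e^{-a}$, where $a>0$, so that $\pi(i)\propto e^{ai}$. The glass starts at $i=0$. The window is $[0,1-L^{-1/2}]$ and the ramp is linear. All states are mobile.

The nonzero relaxation rates of this reflecting walk are $1+e^{-a}-2e^{-a/2}\cos[\pi b/(L+1)]$, for $b=1,\dots,L$. Hence $\tau_+$ increases to $(1-e^{-a/2})^{-2}$ as $L\to\infty$, and every equilibrium correlation time, including $\tau_\alpha$, is at most $\tau_+$. In the same limit $p\to0$ and $\tau_-\simeq2L^2/(1+e^{-a})$.

By the law of large numbers, $h$ concentrates at $vt/L$ for $vt<L$, with $v=1-e^{-a}$. Thus $\tau_{glass}\simeq0.8L/v$, $R\to\infty$ and $\bar I\to1$. Since $D/N=a(L-\langle i\rangle)+O(\ln L)$, we also have $S\simeq0.8aL$. Equation (1) becomes, in the limit,

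$$\frac2a\tanh\frac a2\;\le\;1\;\le\;\frac a4\coth\frac a4.$$

Both sides tend to 1 as $a\to0$, so neither 0.64 nor $1/4$ can be improved.

We finally treat the Fredrickson-Andersen model, using a standard path argument to bound $\tau_+$. Since $\pi$ is a product, the weight of $\omega$ cancels in Eq. (8), and below $\pi$ denotes the law of the cell. The set $G$ consists of all its nonempty configurations. Number the sites $1,\dots,n$ along a snake of nearest neighbors, and let $e_y$ denote an excitation at $y$. A flip $\zeta\leftrightarrow\zeta+e_z$ in which a snake neighbor of $z$ is excited has weight $q\pi(\zeta)$ in $\mathcal E_{x,\omega}$. We keep only these flips, none of which involves the empty configuration.

Given $g$ on $G$, set $g(\varnothing)=g(e_1)$. The left side of Eq. (8) is at most $\mathrm{Var}_\pi g$. The variance under a product measure is at most the sum of the mean single-site variances (the Efron-Stein inequality), so

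$$\mathrm{Var}_\pi g\le\sum_y\ \sum_{\eta:\,\eta_y=0}q\,\pi(\eta)\,[g(\eta+e_y)-g(\eta)]^2.\tag{14}$$

For $\eta\neq\varnothing$, let $z$ be an excited site nearest to $y$ along the snake. Suppose $z<y$, the other case being symmetric. We join $\eta$ to $\eta+e_y$ by the path

$$\eta\to\eta+e_{z+1}\to\eta+e_{z+1}+e_{z+2}\to\eta+e_{z+2}\to\dots\to\eta+e_y.$$

For $\eta=\varnothing$ we move an excitation from $e_1$ to $e_y$ in the same way.

Each path has fewer than $2n$ steps, all distinct and all of the retained type. In each step, the configuration $\zeta$ with fewer excitations is either $\eta$, or $\eta$ plus one excitation at a snake neighbor of the flipped site. Thus $\pi(\eta)\le\pi(\zeta)/q$. A given flip is used by at most three choices of $\eta$ and $n$ choices of $y$. Applying the Cauchy-Schwarz inequality along each path in Eq. (14) gives

$$\tau_+\le2n\cdot3n/q=6n^2/q.$$

Since $\min\pi=q^N$ on the whole lattice, $S\le n\ln(1/q)$, and so $S\tau_+/4\le\theta$. The Chernoff bound gives $p\le\pi(h_x\le q/2)\le e^{-nq/8}$. For the linear ramp with $j=1/n$, one flip changes $\Phi_x$ by at most $(nq/2-3)^{-1}\le4/(nq)$. The total flip rate in a cell is at most $n$, so $\tau_-\ge nq^2/8$. Substituting these bounds in Eq. (1), and using $(a+b)^2\le2a^2+2b^2$, proves Eq. (6).

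The only glassy state of a cell is $\varnothing$, and $\nu=\pi(\cdot\,|G)$ does not depend on $\omega$. Therefore $\|P_t-X\nu-(1-X)\delta_\varnothing\|_{TV}\le E(t)$. Since $\|\nu-\pi\|_{TV}=(1-q)^n\le e^{-nq}$, Eq. (7) follows from Eq. (3).
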